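# Strength of convergence in groupoids with isotropy: an exact multiplicity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazlewood and an Huef proved that, in a principal groupoid, a sequence converges $k$-times to a point with locally closed orbit exactly when the associated induced representations have lower multiplicity at least $k$. We compute the relative upper and lower multiplicities of irreducible representations induced from arbitrary isotropy groups. Orbits need not be locally closed, and the isotropy may be non-abelian, non-compact and discontinuous. We assume only that a certain quotient of the isotropy group at the limit point is amenable, and we show that this assumption cannot be omitted. As a consequence we describe the primitive ideal space of every second-countable amenable Hausdorff groupoid with a Haar system.

## 1. Introduction

Throughout, $G$ is a second-countable locally compact Hausdorff groupoid with a left Haar system $\{\lambda^x\}$ and corresponding right Haar system $\{\lambda_x\}$. In particular, $r$ and $s$ are open. We write $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$, $G_x^u=G_x\cap G^u$, $G(x)=G_x^x$, and $[x]$ for the orbit of $x$. For $K\subset G$ and $W\subset G^{(0)}$ put $K\cdot W=r(K\cap s^{-1}(W))$. Dimensions and cardinalities take values in $\{0,1,\dots,\infty\}$.

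A sequence $(x_n)$ **converges $k$-times** to $z$ if there are $y_n^1,\dots,y_n^k\in[x_n]$ with $y_n^i\to z$ such that, for $i\neq j$ and every compact $K\subset G$, eventually $y_n^j\notin K\cdot y_n^i$. This agrees with the definitions in [HH] and [AH2] in the settings of their main theorems. We write $M_L(\pi,\{\pi_n\})$ and $M_U(\pi,\{\pi_n\})$ for the relative multiplicities of Archbold and Spielberg [AS], recalled in §2.

### 1.1. Known results

* Hazlewood and an Huef [HH, Theorem 6.3], extending [AD] and [AH1], assume that $G$ is **principal** and $[z]$ is **locally closed**. They show that $k$-times convergence is equivalent to $M_L(L^z,\{L^{x_n}\})\ge k$, where $L^x$ is the regular representation at $x$. They also show that it is equivalent to three conditions on accumulation of measure.
* Archbold and an Huef [AH2] obtain such a theorem for non-free actions of **abelian groups**. They assume that the orbit of $z$ is locally closed and that the stabilisers of the $x_n$ converge to that of $z$. In passing from measures to $k$-times convergence they also assume that this stabiliser is compact.
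* For actions of **compact groups**, Archbold and an Huef [AH3, §3] compute multiplicities by restricting representations to limits of stabilisers. They extend some of these results to locally proper actions.
* Deciding whether a multiplicity is nonzero amounts to describing the topology of the spectrum. Christensen and Neshveyev do this for amenable **étale** groupoids whose isotropy groups are abelian [CN1], or have **local polynomial growth** or belong to a somewhat larger class [CN2, Theorem A]. For non-étale groupoids with abelian isotropy there are partial results in [vWW].

### 1.2. Branches

Fix $z\in G^{(0)}$, put $\Gamma=G(z)$, and fix a sequence $(x_n)$ in $G^{(0)}$. Let $\sigma$ be an irreducible unitary representation of $\Gamma$, and let $\sigma_n$ be one of $G(x_n)$ on $H_n$. By [IW1], the representations
$$\pi=\operatorname{Ind}_\Gamma^G\sigma,\qquad \pi_n=\operatorname{Ind}_{G(x_n)}^G\sigma_n$$
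of $C^*(G)$ are irreducible. For each $n$ and $u\in[x_n]$ choose $\gamma_u\in G_{x_n}^u$, with $\gamma_{x_n}=x_n$. Extend $\sigma_n$ to $G|_{[x_n]}$ by $\sigma_n(\alpha)=\sigma_n(\gamma_{r(\alpha)}^{-1}\alpha\gamma_{s(\alpha)})$.

Let $\omega$ be a free ultrafilter on $\mathbb N$. "For most $n$" means for all $n$ in some member of $\omega$. Once $\omega$ is fixed, limits in $n$ are taken along $\omega$, and sequences need only be defined for most $n$.

An **approach** is a sequence $y=(y_n)$ with $y_n\in[x_n]$ and $y_n\to z$. Two approaches $y,y'$ are equivalent if there is a compact $K$ with $y'_n\in K\cdot y_n$ for most $n$. An equivalence class is a **branch**, and $B_\omega$ is the set of branches.

An approach $y$ determines the closed subgroup
$$S_y=\{\lim h_n: h_n\in G(y_n)\text{ convergent}\}\subset\Gamma,$$
which is the Fell limit of the groups $G(y_n)$. It also determines a representation $\sigma_y$ of $S_y$, possibly zero. This acts on the following subspace of the Hilbert space ultraproduct:
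$$H_y=\Big\{(v_n)\in\prod\nolimits_\omega H_n:\ \|\sigma_n(h_n)v_n-v_n\|\to0\text{ whenever }G(y_n)\ni h_n\to z\Big\}.$$
The action is $\sigma_y(\lim h_n)(v_n)=(\sigma_n(h_n)v_n)$.

If $\alpha_n\in G_{y_n}^{y_n'}$ converges to $g\in\Gamma$, then $(S_{y'},\sigma_{y'})$ is the conjugate of $(S_y,\sigma_y)$ by $g$. Every $g\in\Gamma$ arises in this way because $s$ is open. Choose a representative of each branch $b$, write $(S_b,\sigma_b)$ for its pair, and put
$$\rho_b=\operatorname{Ind}_{S_b}^\Gamma\sigma_b,\qquad \rho^\omega=\bigoplus_{b\in B_\omega}\rho_b .$$

Let $N$ be the intersection of all the groups $S_y$, over all $\omega$ and $y$, with $N=\Gamma$ if there are none. It is a closed normal subgroup of $\Gamma$. Our hypothesis is

> **(H)** $\Gamma/N$ is amenable.

It holds for every sequence if $G(z)$ is amenable. It also holds for every sequence if $u\mapsto G(u)$ is continuous at $z$, since then $N=\Gamma$.

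Finally, call an irreducible representation $\sigma$ of a $C^*$-algebra *essential* for a representation $\rho$ if $\sigma(a)=0$ whenever $\rho(a)$ is compact. Put
$$m(\sigma,\rho)=\begin{cases}\infty&\text{if $\sigma$ is essential for $\rho$},\\ \dim\operatorname{Hom}(\sigma,\rho)&\text{otherwise.}\end{cases}$$

### 1.3. New results

**Theorem A.** *Assume (H), or assume that every $B_\omega$ is finite. Then*
$$M_L(\pi,\{\pi_n\})=\min_\omega m(\sigma,\rho^\omega),\qquad M_U(\pi,\{\pi_n\})=\max_\omega m(\sigma,\rho^\omega).$$
*Without either assumption, both formulas hold with $\ge$ in place of $=$.*

When $\sigma$ is finite-dimensional, the formula becomes a Frobenius reciprocity, summed over the branches.

**Theorem B.** *Assume (H) and $\dim\sigma<\infty$. Then, for every $\omega$,*
$$m(\sigma,\rho^\omega)=\sum_{b\in B_\omega}\dim\operatorname{Hom}_{S_b}(\sigma|_{S_b},\sigma_b).$$

Trivial representations give the direct extension of [HH]. Put $\ell^x=\operatorname{Ind}_{G(x)}^G1$. Each orbit carries a measure $\mu_{[x]}$, constructed in Lemma 3.2. For principal $G$ we have $\ell^x=L^x$ and $\mu_{[x]}(V)=\lambda_x(r^{-1}(V))$.

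**Theorem C.** *Assume (H), and let $k\geq1$. The following are equivalent.*

1. *$(x_n)$ converges $k$-times to $z$.*
2. *$M_L(\ell^z,\{\ell^{x_n}\})\ge k$.*

*If $N=\Gamma$, they are also equivalent to each of the following.*

3. *$\liminf_n\mu_{[x_n]}(V)\ge k\,\mu_{[z]}(V)$ for every open neighbourhood $V$ of $z$.*
4. *There is $R>k-1$ such that $\liminf_n\mu_{[x_n]}(V)\ge R\,\mu_{[z]}(V)$ for all sufficiently small open neighbourhoods $V$ of $z$.*

*If $N=\Gamma$ and $[z]$ is locally closed, they are also equivalent to:*

5. *$z$ has a base of compact neighbourhoods $W$ with $\liminf_n\mu_{[x_n]}(W)>(k-1)\mu_{[z]}(W)$.*

*Under (H) alone, $M_U(\ell^z,\{\ell^{x_n}\})\ge k$ if and only if a subsequence of $(x_n)$ converges $k$-times to $z$.*

For principal $G$, the conditions (H) and $N=\Gamma$ are automatic. When $[z]$ is locally closed, conditions (3) and (4) of [HH, Theorem 6.3] lie between our (3) and (4). Thus Theorem C contains that theorem. Even for principal groupoids it removes local closedness from the equivalence of (1)–(4).

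In the first corollary, pairs $(S,\tau)$, with $S$ a closed subgroup of $G$ and $\tau\in\widehat S$, carry Fell's subgroup-representation topology (§3).

**Corollary D.** *Suppose that $\Gamma$ is amenable, or that the isotropy is continuous at $z$. Let $\Omega$ be a conjugation-invariant set of pairs of the form $(G(x),\tau)$. Then $\operatorname{Ind}_\Gamma^G\sigma$ lies in the closure of $\operatorname{Ind}\Omega$ if and only if $\sigma$ is weakly contained in*
$$\{\operatorname{Ind}_S^\Gamma\tau:\ (S,\tau)\in\overline\Omega,\ S\subset\Gamma\}.$$

If $G$ is amenable, its isotropy groups are amenable and every primitive ideal is induced from one of them [IW2, Theorem 2.1]. Corollary D then describes the topology of all of $\operatorname{Prim}C^*(G)$. This is [CN2, Theorem A] without the étale hypothesis and without the growth hypothesis.

**Corollary E.** *Suppose that all isotropy groups are abelian. Let $k(z)$ be the supremum of those $k$ for which some sequence converges $k$-times to $z$. Then $C^*(G)$ has bounded trace if and only if $k(z)<\infty$ for all $z$. It is a Fell algebra if and only if $k(z)=1$ for all $z$.*

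Clark and an Huef [CH] characterised these two properties when the isotropy is abelian and varies continuously.

The proof of Theorem A has two parts. Each branch contributes an induced subrepresentation of the ultraproduct of the $\pi_n$ (§4). Any further copy of $\pi$ can be cut into pieces that lie on new branches (§5). The cutting adapts the standard argument that property A implies operator norm localisation; see [CTWY] and [Sa].

## 2. Multiplicities and ultraproducts

We often use the following diagonal principle.

> **(D)** If $A_1,A_2,\ldots\in\omega$, there are integers $j(n)\to\infty$ such that $n\in A_{j(n)}$ for most $n$.

Indeed, let $j(n)$ be the largest $j\le n$ with $n\in A_1\cap\dots\cap A_j$.

In this section $A$ is any separable $C^*$-algebra, $\pi$ is an irreducible representation, and the $\pi_n$ are nondegenerate representations on spaces $\mathcal H_n$. Let $\pi_\omega$ be the nondegenerate part of their ultraproduct, acting on $\mathcal H_\omega\subset\prod_\omega\mathcal H_n$. If $\varphi$ is a multiplier of $A$, then $\mathcal H_\omega$ reduces the ultraproduct of the operators $\pi_n(\varphi)$, and the restriction is $\pi_\omega(\varphi)$. Put
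$$M_\omega=\dim\operatorname{Hom}(\pi,\pi_\omega).$$

Let $\phi$ be the pure state given by a unit vector $\zeta$ of $\pi$. Let $(\mathcal U_j)$ be a decreasing base of weak\* open neighbourhoods of $\phi$ in the unit ball of $A^*$. Let $d_j(\rho)$ be the supremum of the sizes of orthonormal sets whose vector functionals in $\rho$ lie in $\mathcal U_j$. For irreducible $\pi_n$, the definitions of [AS] read
$$M_L(\pi,\{\pi_n\})=\inf_j\liminf_n d_j(\pi_n),\qquad M_U(\pi,\{\pi_n\})=\inf_j\limsup_n d_j(\pi_n).$$

**Lemma 2.1.**

(a) *If the $\pi_n$ are irreducible, then $M_L=\min_\omega M_\omega$ and $M_U=\max_\omega M_\omega$.*

(b) *If $\pi$ is essential for $\pi_\omega$, then $M_\omega=\infty$.*

(c) *If $\pi_n=\rho$ for all $n$, then $M_\omega=m(\pi,\rho)$. Hence $m(\pi,\cdot)$ is additive on finite direct sums, and $m(\pi,\rho)\ge1$ exactly when $\rho$ weakly contains $\pi$.*

*Proof.* The unit vectors of the ultraproduct with functional $\phi$ are exactly the vectors $V\zeta$, with $V$ an isometric intertwiner. Moreover $V'^*V=\langle V\zeta,V'\zeta\rangle1$. So $M_\omega\ge k$ exactly when there are $k$ orthonormal vectors with functional $\phi$. Therefore
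$$M_\omega\le\inf_j d_j(\pi_\omega)\le\inf_j\lim_\omega d_j(\pi_n)\le M_\omega. \tag{2.1}$$
The second inequality holds because a finite orthonormal set in the ultraproduct lifts to orthonormal sets, by Gram–Schmidt. The third follows from (D).

(a) By (2.1), $M_L\le M_\omega\le M_U$. To attain $M_L$, choose $j$ attaining the infimum that defines it, and choose $\omega$ along which $d_j(\pi_n)$ tends to its lower limit. To attain $M_U$, choose $n_1<n_2<\cdots$ with $d_j(\pi_{n_j})\ge\min(j,M_U)$, and choose $\omega$ containing $\{n_j:j\geq1\}$.

(b) If $\pi$ is essential for a representation $\rho$, Glimm's lemma [Di, 11.2.1] gives a weakly null net of unit vectors of $\rho$ whose functionals tend to $\phi$. Hence $d_j(\rho)=\infty$ for all $j$. Apply this to $\pi_\omega$ and use (2.1).

(c) If $\pi$ is essential for $\rho$, argue as in (b). Otherwise choose $a$ with $\rho(a)$ compact and $\pi(a)\ne0$. The range of $\pi_\omega(a)$ consists of constant sequences. So $\pi_\omega(a)$ vanishes on their orthogonal complement, which therefore contains no copy of $\pi$. Additivity follows because ultrapowers commute with finite direct sums. The last assertion follows from (2.1), since $\rho$ weakly contains $\pi$ exactly when $\phi$ is a limit of vector states of $\rho$. ∎

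## 3. Subgroups, induction and orbit measures

### Subgroups

We use the following facts from [Re, §1]. The space $\Sigma$ of closed subgroups of $G$ is second countable and locally compact in the Fell topology. The map $\Sigma\to G^{(0)}$ is continuous and proper. There are left Haar measures $\beta^S$ that form a Haar system for the group bundle $\mathcal S=\{(S,h):h\in S\}$. Fix such a choice, taking unit point masses if $G$ is principal.

The modular function $\Delta_S(h)$ is continuous on $\mathcal S$, because locally it is a quotient of two continuous integrals. For a unitary representation $\tau$ of $S$ and $f\in C_c(G)$, put
$$\tau(f)=\int_S f(h)\tau(h)\Delta_S(h)^{-1/2}\,d\beta^S(h).$$
The same formula, with $f(S,h)$ in place of $f(h)$, makes $\tau$ a representation of $C^*(\mathcal S)$. This identifies the set of pairs $(S,\tau)$, $\tau\in\widehat S$, with the spectrum of $C^*(\mathcal S)$, and defines Fell's topology on pairs.

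We also use an elementary uniformity principle.

> **(U)** Let $\psi_n$ be functions on closed sets $Z_n\subset G$, all vanishing off one compact set. Let $\psi\in C_c(G)$, and suppose that $\psi_n(h_n)\to\psi(h)$ whenever $Z_n\ni h_n\to h$. Then $\sup_{Z_n}|\psi_n-\psi|\to0$.

To prove it, evaluate at points where the supremum is nearly attained. By Tietze's theorem, $\psi$ need only be given on a closed set containing all the limits $h$. We apply (U) to convergent subgroups and to the fibres $G_{y_n}$ and $G^{y_n}$. In these cases the integrals of the $\psi_n$ converge to that of $\psi$, by continuity of the Haar systems.

### Induced representations

Let $S\subset G(x)$ be a closed subgroup. The representation $\operatorname{Ind}_S^G\tau$ is obtained by Rieffel induction from a full Hilbert $C^*(S)$-module, the completion of $C_c(G_x)$ for $\langle g,f\rangle=(g^**f)|_S$. Thus it is determined by operators $T_f=T_f^\tau$ from $H_\tau$ to the induced space, for $f\in C_c(G)$. Their ranges span a dense subspace, and
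$$T_g^*T_f=\tau(g^**f),\qquad (\operatorname{Ind}\tau)(F)\,T_f=T_{F*f}. \tag{3.1}$$
Induction in stages holds: $\operatorname{Ind}_S^G\cong\operatorname{Ind}_{G(x)}^G\operatorname{Ind}_S^{G(x)}$. See [IW1].

The algebra $C_0(G^{(0)})$ acts on $C^*(G)$ by multipliers. So every nondegenerate representation of $C^*(G)$ has a spectral measure $P$ on $G^{(0)}$, and intertwiners respect these measures.

For $S=G(x)$ and separable $H_\tau$ we use the usual function model. Write $\beta=\beta^S$ and $\Delta=\Delta_S$. Choose a Bruhat function $w\geq0$ for the proper action of $S$ on $G_x$, so that $\int_S w(\gamma h)\,d\beta(h)=1$. The induced space consists of the Borel functions $\xi:G_x\to H_\tau$ with
$$\xi(\gamma h)=\Delta(h)^{1/2}\tau(h)^{-1}\xi(\gamma),\qquad \|\xi\|^2=\int w\,|\xi|^2\,d\lambda_x<\infty .$$
Here $P(E)$ is multiplication by $1_E\circ r$, and
$$\begin{gathered}(T_fv)(\gamma)=\int_S f(\gamma h)\tau(h)v\,\Delta(h)^{-1/2}d\beta(h),\qquad T_f^*\xi=\int\overline f\,\xi\,d\lambda_x,\\ ((\operatorname{Ind}\tau)(F)\xi)(\gamma)=\int F(\gamma\alpha^{-1})\xi(\alpha)\,d\lambda_x(\alpha).\end{gathered}\tag{3.2}$$
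In particular, $T_f=P((\operatorname{supp}f)\cdot x)\,T_f$.

For Borel $c\ge0$, Fubini's theorem and right invariance give
$$\int c\,|\xi|^2d\lambda_x=\int\Big(\int_S c(\gamma h)\,d\beta(h)\Big)w(\gamma)|\xi(\gamma)|^2\,d\lambda_x(\gamma).$$
Hence, for compact $K,U\subset G$,
$$\int_K|\xi|^2d\lambda_x\le\beta(K^{-1}K)\|\xi\|^2,\qquad \beta(U)\,\|P(K\cdot x)\xi\|^2\le\int_{KU}|\xi|^2d\lambda_x. \tag{3.3}$$

The next lemma replaces the assumption that $[z]$ is locally closed.

**Lemma 3.1.** *Let $f,g\in C_c(G)$ be supported in a compact set $L$, and put $Q=L\cdot z$. There is $F\in C_c(G)$ such that, for every unitary representation $\tau$ of $\Gamma$,*
$$T^\tau_f(T^\tau_g)^*=P(Q)\,(\operatorname{Ind}_\Gamma^G\tau)(F)\,P(Q).$$
*Consequently $\operatorname{Hom}(\operatorname{Ind}_\Gamma^G\tau,\operatorname{Ind}_\Gamma^G\tau')\cong\operatorname{Hom}_\Gamma(\tau,\tau')$.*

*Proof.* On the closed set $G|_Q$ define
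$$F(\gamma\alpha^{-1})=\int_\Gamma f(\gamma h)\overline{g(\alpha h)}\,d\beta(h)\qquad(\gamma,\alpha\in G_z\cap r^{-1}(Q)).$$
This is well defined by left invariance, and it vanishes off $LL^{-1}$.

To prove continuity, let $\delta_j\to\delta$ in $G|_Q$. Choose $\alpha_j\in L\cap G_z$ with $r(\alpha_j)=s(\delta_j)$. Every subsequence has a further subsequence along which $\alpha_j$ converges, and then $\gamma_j=\delta_j\alpha_j$ converges too. Along it, $F(\delta_j)\to F(\delta)$ by dominated convergence. So $F$ is continuous, and we extend it to an element of $C_c(G)$.

By decomposing $\tau$ into cyclic representations we may assume that $H_\tau$ is separable. For $r(\gamma)\in Q$, (3.2) gives
$$((\operatorname{Ind}\tau)(F)P(Q)\xi)(\gamma)=\int_\Gamma f(\gamma h)\int\overline{g(\alpha)}\,\xi(\alpha h^{-1})\,d\lambda_z(\alpha)\,d\beta(h)=(T_fT_g^*\xi)(\gamma).$$
This proves the formula.

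The operators $T_fT_g^*$ represent the rank-one operators on the inducing module $X$. So every $C^*(G)$-intertwiner between induced representations is a $\mathcal K(X)$-intertwiner. The last assertion follows because $X$ is a $\mathcal K(X)$–$C^*(\Gamma)$ imprimitivity bimodule. ∎

### Orbit measures

For a Borel function $f\ge0$ on $G$ and points $u,v$ in one orbit, put
$$f^\flat(u,v)=\int_{G(v)}f(\gamma h)\,d\beta^{G(v)}(h),$$
where $\gamma$ is any element of $G_v^u$. The following is a form of the decomposition of the Haar system in [Re, §1].

**Lemma 3.2.** *The function $f^\flat$ is Borel on $[x]\times[x]$. There is a $\sigma$-finite Borel measure $\mu_{[x]}$ on $[x]$ such that, for all such $f$ and all $u\in[x]$,*
$$\int f\,d\lambda^u=\int f^\flat(u,v)\,d\mu_{[x]}(v).$$

*Proof.* Since $G^x$ is $\sigma$-compact, there is a Borel section $v\mapsto t_v\in G_v^x$. The map $(h,v)\mapsto ht_v$ is a Borel isomorphism $G(x)\times[x]\to G^x$. If $E$ is Borel and $t(E)$ is relatively compact, then $C\mapsto\lambda^x(C\,t(E))$ is a left-invariant Radon measure on $G(x)$. Hence $\lambda^x$ corresponds to $\beta^{G(x)}\times\mu'$ for a $\sigma$-finite measure $\mu'$.

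For $t\in G^x$, the map $h\mapsto t^{-1}ht$ carries $\beta^{G(x)}$ to $c(t)\beta^{G(s(t))}$ for some $c(t)>0$. The function $c$ is continuous, because $t\mapsto t^{-1}G(x)t$ is continuous into $\Sigma$. Thus
$$f^\flat(u,v)=c(t_v)^{-1}\int f(t_u^{-1}ht_v)\,d\beta^{G(x)}(h),$$
which is Borel. Take $d\mu_{[x]}(v)=c(t_v)\,d\mu'(v)$ and use left invariance of the Haar system. ∎

## 4. The subrepresentation carried by a branch

Return to the setting of §1.2 and fix $\omega$. Fix also a decreasing base $(W_j)$ of compact neighbourhoods of $z$ in $G^{(0)}$, and increasing symmetric compact sets $K_j$ whose interiors cover $G$.

**Lemma 4.1.** *Let $y$ be an approach. Then $\sigma_y$ is a strongly continuous unitary representation of $S_y$. For $f\in C_c(\mathcal S)$, and hence for $f\in C_c(G)$, the ultraproduct of the operators $(\sigma_n|_{G(y_n)})(f)$ equals $\sigma_y(f)\oplus0$ on $H_y\oplus H_y^\perp$.*

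*Proof.* Put $S_n=G(y_n)$. If $h_n,h_n'\in S_n$ have the same limit, then $h_n^{-1}h_n'\to z$. If also $S_n\ni k_n\to z$, then $h_n^{-1}k_nh_n\to z$. So $\sigma_y$ is well defined and preserves the closed subspace $H_y$.

Let $v\in H_y$ and $\varepsilon>0$. There is an open neighbourhood $U$ of $z$ in $G$ with
$$\sup_{h\in U\cap S_n}\|\sigma_n(h)v_n-v_n\|\le\varepsilon\quad\text{for most }n.$$
Otherwise (D) would produce a sequence $h_n\to z$ contradicting $v\in H_y$. This gives strong continuity.

Let $\psi_n=f(S_n,\cdot)\Delta_{S_n}^{-1/2}$, and let $Z$ be the ultraproduct operator. If $S_n\ni k_n\to z$, then (U) gives
$$\int|\psi_n(k_n^{-1}h)-\psi_n(h)|\,d\beta^{S_n}(h)\to0.$$
Thus the range of $Z$ lies in $H_y$. The same holds for $Z^*$, so $Z$ vanishes on $H_y^\perp$. For $v,v'\in H_y$, apply (U) to $\psi_n(h)\langle\sigma_n(h)v_n,v_n'\rangle$. This gives $\langle Zv,v'\rangle=\langle\sigma_y(f)v,v'\rangle$. ∎

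This proof uses neither irreducibility of the $\sigma_n$ nor separability of the $H_n$.

Let $\mathcal H_n$ and $P_n$ be the Hilbert space and spectral measure of $\pi_n$. For $u\in[x_n]$, a scalar multiple of right translation by $\gamma_u$ identifies $\pi_n$ with $\operatorname{Ind}_{G(u)}^G(\sigma_n|_{G(u)})$. So we may view $\mathcal H_n$ as a space of functions on $G_u$, and we obtain operators $T_{f,u}:H_n\to\mathcal H_n$.

For an approach $y$, let $\mathcal H_y\subset\prod_\omega\mathcal H_n$ be the closed span of the vectors $(T_{f,y_n}v_n)$, where $f\in C_c(G)$ and $(v_n)$ is bounded.

**Lemma 4.2.**

(a) *$\mathcal H_y$ is an invariant subspace of $\mathcal H_\omega$, on which $\pi_\omega$ is equivalent to $\operatorname{Ind}_{S_y}^G\sigma_y$.*

(b) *A vector $\xi=(\xi_n)\in\mathcal H_\omega$ is orthogonal to $\mathcal H_y$ if and only if $\|P_n(K\cdot y_n)\xi_n\|\to0$ for every compact $K$.*

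(c) *$\mathcal H_y$ depends only on the branch $b$ of $y$; write it as $\mathcal H_b$. Different branches give orthogonal subspaces.*

*Proof.* (a) By Lemma 4.1, the ultraproducts of the $T_{f,y_n}$ vanish on $H_y^\perp$ and satisfy (3.1) for $\sigma_y$. Induced representations are nondegenerate, so $\mathcal H_y\subset\mathcal H_\omega$.

(b) The condition is sufficient because $T_{f,y_n}v_n$ is supported over $(\operatorname{supp}f)\cdot y_n$.

Conversely, let $\xi\perp\mathcal H_y$. Taking $v_n=T_{g,y_n}^*\xi_n$ shows that $\|T_{g,y_n}^*\xi_n\|\to0$ for all $g\in C_c(G)$. Fix $F\in C_c(G)$, and let $\gamma_n\in G_{y_n}$ converge to $\gamma$. Choose $g\in C_c(G)$ with $\overline{g(\alpha)}=F(\gamma\alpha^{-1})$ on $G_z$. By (U), the functions $F(\gamma_n\alpha^{-1})-\overline{g(\alpha)}$ tend to zero uniformly on $G_{y_n}$. They are supported in a fixed compact set. So (3.2) and the first inequality of (3.3) give
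$$\|(\pi_n(F)\xi_n)(\gamma_n)-T_{g,y_n}^*\xi_n\|\to0 .$$

Since $(\gamma_n)$ was arbitrary, the supremum of $|\pi_n(F)\xi_n|$ on $C\cap G_{y_n}$ tends to zero for every compact $C$. Apply the second inequality of (3.3), with $U$ a compact neighbourhood of $z$ in $G$. As $\lim\beta^{G(y_n)}(U)>0$, we obtain $\|P_n(K\cdot y_n)\pi_n(F)\xi_n\|\to0$. Finally, $\xi$ is a norm limit of vectors $\pi_\omega(F)\xi$.

(c) The condition in (b) depends only on the branch. If $y$ and $y'$ are inequivalent and $K$ is compact, then $K\cdot y_n$ and $K\cdot y_n'$ are disjoint for most $n$. ∎

By induction in stages, $\pi_\omega$ acts on $\mathcal H_b$ as $\operatorname{Ind}_\Gamma^G\rho_b$. Hence it acts on $\bigoplus_b\mathcal H_b$ as $\operatorname{Ind}_\Gamma^G\rho^\omega$.

## 5. Localisation and the proof of Theorem A

For $p\in C_c(G)^+$ and $u\in G^{(0)}$, let $\nu_u$ be the image of the measure $p\lambda^u$ under $s$. By Lemma 3.2, $\nu_u=p^\flat(u,\cdot)\,\mu_{[u]}$.

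**Lemma 5.1.** *Assume (H). Let $C\subset\Gamma$ be compact and let $\varepsilon>0$. There is $p\in C_c(G)^+$ such that $\nu_u$ is a probability measure for all $u$ near $z$, and*
$$\lim\|\nu_{r(\alpha_n)}-\nu_{s(\alpha_n)}\|<\varepsilon$$
*whenever $\alpha_n\in G|_{[x_n]}$ converges to an element of $C$.*

*Proof.* Let $J\subset L^1(\Gamma)$ be the span of the functions $a(h\,\cdot)-a$, for $a\in C_c(\Gamma)$ and $h\in N$. Its annihilator is $L^\infty(\Gamma/N)$. So the distance from a function to $J$ is the norm of its image in $L^1(\Gamma/N)$. Lifting a Reiter function from the amenable group $\Gamma/N$, we obtain $q\in C_c(\Gamma)^+$ with integral $1$ and
$$\operatorname{dist}(q(g\,\cdot)-q,\,J)<\varepsilon\qquad(g\in C).$$

Choose $p_0\in C_c(G^z)^+$ with integral $1$. For $a\in C_c(\Gamma)$ put $(a*p_0)(\gamma)=\int_\Gamma a(t)p_0(t^{-1}\gamma)\,d\beta^\Gamma(t)$. This map $C_c(\Gamma)\to C_c(G^z)$ commutes with left translations and contracts $L^1$-norms. Extend $q*p_0$ to $p\in C_c(G)^+$. Dividing $p(\gamma)$ by $\max(\frac12,\int p\,d\lambda^{r(\gamma)})$, we arrange that $\int p\,d\lambda^u=1$ near $z$. This does not change $p$ on $G^z$.

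Let $\alpha_n\to g\in C$. There are finitely many $h_i\in N$ and $a_i\in C_c(G)$ with
$$\int\Big|p(g\gamma)-p(\gamma)-\sum_i\big(a_i(h_i\gamma)-a_i(\gamma)\big)\Big|\,d\lambda^z(\gamma)<\varepsilon .$$
The sequence $y_n=s(\alpha_n)$ is an approach, and $N\subset S_y$. So $h_i=\lim h_{i,n}$ with $h_{i,n}\in G(y_n)$. By (U), the integral above is the limit of the corresponding integrals formed with $\alpha_n$, $h_{i,n}$ and $\lambda^{y_n}$.

Now push forward by $s$, which does not increase total variation. The measures $(a_i(h_{i,n}\,\cdot)-a_i)\lambda^{y_n}$ go to zero, and $(p(\alpha_n\,\cdot)-p)\lambda^{y_n}$ goes to $\nu_{r(\alpha_n)}-\nu_{s(\alpha_n)}$. ∎

**Proposition 5.2.** *Let $B_0\subset B_\omega$ be finite. Let $V:\pi\to\pi_\omega$ be an isometric intertwiner whose range is orthogonal to $\mathcal H_b$ for all $b\in B_0$. Then $B_0\ne B_\omega$. If (H) holds, then $\sigma$ is weakly contained in $\bigoplus_{b\notin B_0}\rho_b$.*

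*Proof.* Take $f\in C_c(G)$ with $T_f^\sigma\neq0$, and a unit vector $\zeta$ in the range of $T_f^\sigma$. Let $L$ be a compact neighbourhood of $\operatorname{supp}f$, and put $Q=L\cdot z$. Take $F$ from Lemma 3.1 with $g=f$. Write $V\zeta=\xi=(\xi_n)$. Then
$$\lim\langle\pi_n(F)\xi_n,\xi_n\rangle=\langle\pi(F)\zeta,\zeta\rangle=\|(T_f^\sigma)^*\zeta\|^2. \tag{5.1}$$

*Step 1: the support of $\xi_n$.* Since $r$ is open, $L\cdot W_j$ is a neighbourhood of $(\operatorname{supp}f)\cdot z$. Choose $\varphi\in C_c(G^{(0)})$ supported in the first set and equal to $1$ on the second. Then $\pi_\omega(\varphi)\xi=\xi$, so $\|\xi_n-P_n(L\cdot W_j)\xi_n\|\to0$.

Let $y^1,\dots,y^l$ represent the branches in $B_0$. By Lemma 4.2(b) and (D), there are $j(n)\to\infty$ such that the sets
$$E_n=\big([x_n]\cap L\cdot W_{j(n)}\big)\setminus\bigcup_i K_{j(n)}\cdot y_n^i$$
satisfy $\|\xi_n-P_n(E_n)\xi_n\|\to0$. So we may assume that $\xi_n$ is a unit vector supported over $E_n$. In particular, $E_n\ne\emptyset$.

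A continuous surjection of compact metric spaces has a Borel section. So for each $n$ there is a Borel map $E_n\ni u\mapsto a_u\in L$ with $r(a_u)=u$ and $u':=s(a_u)\in W_{j(n)}$.

For any choice of $u_n\in E_n$, the sequence $(u_n')$ is an approach. Its branch is not in $B_0$, because $u_n\in L\cdot u_n'$ and $u_n\notin K_{j(n)}\cdot y_n^i$. This proves the first assertion.

*Step 2: cutting $\xi_n$.* Assume (H) and fix $\varepsilon>0$. Apply Lemma 5.1 to $C=\Gamma\cap L^{-1}(\operatorname{supp}F)L$. Write $\mu_n=\mu_{[x_n]}$. For $v\in[x_n]$ define
$$\theta_v(u)=p^\flat(u',v)^{1/2}\qquad(u\in E_n).$$
This is jointly Borel in $u$ and $v$. For most $n$ we have $\int\theta_v(u)^2\,d\mu_n(v)=1$ for all $u\in E_n$.

For most $n$, every $\alpha\in\operatorname{supp}F\cap G|_{E_n}$ satisfies $\|\nu_{r(\alpha)'}-\nu_{s(\alpha)'}\|<\varepsilon$. Indeed, if $\alpha_n$ violated this for most $n$, then $a_{r(\alpha_n)}^{-1}\alpha_na_{s(\alpha_n)}$ would converge to an element of $C$, contradicting Lemma 5.1. Since $\sqrt{st}\ge\min(s,t)$, it follows that
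$$1-\varepsilon\le\Psi(\alpha):=\int\theta_v(r(\alpha))\,\theta_v(s(\alpha))\,d\mu_n(v)\le1$$
for all these $\alpha$.

Write $\theta_v\xi_n$ for $(\theta_v\circ r)\xi_n$. Then $\int\|\theta_v\xi_n\|^2d\mu_n(v)=1$. By (3.2),
$$\int\langle\pi_n(F)\theta_v\xi_n,\theta_v\xi_n\rangle\,d\mu_n(v)=\iint w(\gamma)\,(F\Psi)(\gamma\alpha^{-1})\,\langle\xi_n(\alpha),\xi_n(\gamma)\rangle\,d\lambda_{x_n}(\alpha)\,d\lambda_{x_n}(\gamma).$$
To justify the use of Fubini's theorem, note that $|\xi_n|$ is a unit vector for $\ell^{x_n}$. Therefore
$$\iint w(\gamma)\,|F(\gamma\alpha^{-1})|\,|\xi_n(\alpha)|\,|\xi_n(\gamma)|=\langle\ell^{x_n}(|F|)|\xi_n|,|\xi_n|\rangle\le c_F,$$
where $c_F$ is the norm of the function $|F|$ in $C^*(G)$. This bound also shows that the preceding integral differs from $\langle\pi_n(F)\xi_n,\xi_n\rangle$ by at most $\varepsilon c_F$.

Average with respect to the probability measure $\|\theta_v\xi_n\|^2d\mu_n(v)$. We find $v_n$ with $\theta_{v_n}\xi_n\ne0$ whose normalisation $\eta_n$ satisfies
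$$\operatorname{Re}\langle\pi_n(F)\eta_n,\eta_n\rangle\ge\operatorname{Re}\langle\pi_n(F)\xi_n,\xi_n\rangle-\varepsilon c_F. \tag{5.2}$$

*Step 3: the new vector lies on one branch.* Choose $u_n\in E_n$ with $\theta_{v_n}(u_n)\ne0$, and put $y_n=u_n'$. By Step 1, $y$ represents a branch $b\notin B_0$. If $\theta_{v_n}(u)\ne0$, then $u'\in(\operatorname{supp}p)\cdot v_n$. Hence $\eta_n$ is supported over $K\cdot y_n$, where $K=L(\operatorname{supp}p)(\operatorname{supp}p)^{-1}$.

Let $\eta$ be the projection of $(\eta_n)$ onto $\mathcal H_\omega$. By Lemma 4.2(b), $(\eta_n)$ is orthogonal to $\mathcal H_\omega\ominus\mathcal H_b$. So $\eta\in\mathcal H_b$.

The compact sets $L\cdot W_j$ decrease to $Q$. Thus, for $\varphi\in C_c(G^{(0)}\setminus Q)$, we have $\pi_n(\varphi)\eta_n=0$ for most $n$. Therefore $P(Q)\eta=\eta$. Lemma 3.1, applied to $\rho_b$, now gives
$$\lim\langle\pi_n(F)\eta_n,\eta_n\rangle=\langle\pi_\omega(F)\eta,\eta\rangle\le\|T_f^{\rho_b}\|^2=\|\rho_b(\langle f,f\rangle)\|.$$

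*Step 4: conclusion.* Combine this with (5.1) and (5.2). Let $\varepsilon\to0$, and then take the supremum over $\zeta$. We get
$$\|\sigma(\langle f,f\rangle)\|\le\sup_{b\notin B_0}\|\rho_b(\langle f,f\rangle)\|.$$
This inequality is trivial if $T_f^\sigma=0$. By continuity it holds for all $f$ in the inducing module $X$.

Suppose that $a\in C^*(\Gamma)$ satisfies $\rho_b(a)=0$ for all $b\notin B_0$. Applying the inequality to $fa$ gives $\sigma(a^*\langle f,f\rangle a)=0$ for all $f\in X$. Since $X$ is full, $\sigma(a)=0$. ∎

**Proof of Theorem A.** By Lemma 2.1(a), it suffices to compare $M_\omega$ with $m(\sigma,\rho)$, where $\rho=\rho^\omega$. Recall that $\operatorname{Ind}\rho\subset\pi_\omega$.

Suppose first that $\sigma$ is essential for $\rho$. If $\pi_\omega(a)$ is compact, then so is
$$\rho(\langle g,af\rangle)=(T_g^\rho)^*(\operatorname{Ind}\rho)(a)\,T^\rho_f$$
for all $f,g$. Hence $\sigma(\langle g,af\rangle)=0$ for all $f,g$, that is, $\pi(a)=0$. By Lemma 2.1(b), $M_\omega=\infty=m(\sigma,\rho)$.

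Now suppose that $\sigma$ is not essential for $\rho$. By Lemma 3.1,
$$m(\sigma,\rho)=\dim\operatorname{Hom}(\pi,\operatorname{Ind}\rho)\le M_\omega.$$
If the inequality is strict, some copy of $\pi$ in $\pi_\omega$ is orthogonal to every $\mathcal H_b$. By Proposition 5.2, this is impossible if $B_\omega$ is finite.

Under (H), the same proposition gives $\|\sigma(a)\|\le\sup_{b\notin B_0}\|\rho_b(a)\|$ for every finite $B_0$. When $\rho(a)$ is compact, the right side can be made arbitrarily small. So $\sigma$ would be essential for $\rho$, a contradiction. ∎

## 6. Proof of Theorem B

Write $\rho=\rho^\omega$. Apply Lemma 4.1 to the group $\Gamma$ and a constant sequence of representations. It shows that taking the nondegenerate part of an ultrapower commutes with tensoring by the finite-dimensional representation $\overline\sigma$. Hence Lemma 2.1(c) gives
$$m(\sigma,\rho)=m(1,\overline\sigma\otimes\rho).$$

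For an approach $y$, let $\tau_y=\overline\sigma|_{S_y}\otimes\sigma_y$. It acts on the operators $H_\sigma\to H_y$, with the Hilbert–Schmidt norm. Its space of invariant vectors is $I_y=\operatorname{Hom}_{S_y}(\sigma|_{S_y},\sigma_y)$. Let $\tau_y^0$ be its restriction to $I_y^\perp$.

Put $d_b=\dim I_b$, $D=\sum_bd_b$ and $\kappa_b=\operatorname{Ind}_{S_b}^\Gamma1$. Then
$$\overline\sigma\otimes\rho\cong\bigoplus_b(\kappa_b\otimes 1_{I_b})\ \oplus\ \rho^0,\qquad \rho^0=\bigoplus_b\operatorname{Ind}_{S_b}^\Gamma\tau_b^0. \tag{6.1}$$
Each $\kappa_b$ is a quasi-regular representation of the amenable group $\Gamma/N$, so it weakly contains $1$. Thus $m(\sigma,\rho)\ge D$.

We may now assume $D<\infty$. It suffices to prove that $m(1,\kappa_b)=1$ whenever $d_b>0$, and that $m(1,\rho^0)=0$.

*Step 1: a uniform gap.* Extend $\sigma$ to a bounded continuous function $\tilde\sigma:G\to\operatorname{End}(H_\sigma)$. For $\alpha\in G|_{[x_n]}$ and $\Phi:H_\sigma\to H_n$, put
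$$\tau_n(\alpha)\Phi=\sigma_n(\alpha)\,\Phi\,\tilde\sigma(\alpha)^*.$$
A bounded sequence $(\Phi_n)$ defines an element of $I_y$ exactly when $\|\tau_n(h_n)\Phi_n-\Phi_n\|\to0$ for every convergent sequence $h_n\in G(y_n)$. The case $h_n\to z$ of this condition ensures that the range lies in $H_y$.

If $\alpha_n\in G_{y_n}^{y_n'}$ converges to $g$, then $(\Phi_n)\mapsto(\tau_n(\alpha_n)\Phi_n)$ is a unitary which carries $\tau_y(h)$ to $\tau_{y'}(ghg^{-1})$. We call it *transport*. It maps $I_y$ onto $I_{y'}$.

Choose an orthonormal basis of each nonzero $I_b$. List all these vectors as $\Phi^1,\dots,\Phi^D$, and let $y^a$ be the chosen representative of the branch of $\Phi^a$. For a compact set $K$, an approach $y$ and a sequence $\Phi=(\Phi_n)$ of unit vectors, put
$$\delta_K(y,\Phi)=\lim\Big[\sup_{h\in K\cap G(y_n)}\|\tau_n(h)\Phi_n-\Phi_n\|+\max_a\sup_{\alpha\in K\cap G_{y_n^a}^{y_n}}|\langle\Phi_n,\tau_n(\alpha)\Phi_n^a\rangle|\Big].$$
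Empty suprema are zero.

We claim that there are $K$ and $\varepsilon>0$ with $\delta_K(y,\Phi)\ge\varepsilon$ for all $(y,\Phi)$. Otherwise choose pairs $(y^{(j)},\Phi^{(j)})$ with $\delta_{K_j}<1/j$. Apply (D) to the sets of $n$ for which $y_n^{(j)}\in W_j$ and the bracket is less than $1/j$. Then $y_n=y_n^{(j(n))}$ and $\Phi_n=\Phi_n^{(j(n))}$ form a pair with $\delta_K(y,\Phi)=0$ for all $K$.

Since the first term vanishes, $\Phi$ is a unit vector of $I_y$. So the branch of $y$ occurs in our list. Since the second term vanishes, $\Phi$ is orthogonal to a transported basis of $I_y$. This contradiction proves the claim. Fix such $K$ and $\varepsilon$.

*Step 2: the representations $\kappa_b$.* Let $b$ be the branch of $y^a$, and let $g\in\Gamma$. Choose $g_n\in G_{y_n^a}$ with $g_n\to g$, and put $y_n=r(g_n)$. Let $\Phi$ be the transport of $\Phi^a$, represented by unit vectors.

The first term of $\delta_K(y,\Phi)$ vanishes, so the second does not. Only the branch $b$ can contribute to it. Hence there are $\alpha_n\in K\cap G_{y_n^a}^{y_n}$ for most $n$. Since $\alpha_n^{-1}g_n\in G(y_n^a)$, we get $g\in(K\cap\Gamma)S_b$.

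Thus $\Gamma/S_b$ is compact. By (H) it carries an invariant probability measure. So $C_c(\Gamma)$ acts on $L^2(\Gamma/S_b)$ by operators with continuous kernels, which are compact. The invariant vectors are the constants. Hence $m(1,\kappa_b)=1$.

*Step 3: the representation $\rho^0$.* If $\Phi\in I_y^\perp$ is a unit vector, the second term of $\delta_K(y,\Phi)$ vanishes. Therefore $\sup_{h\in K\cap S_y}\|\tau_y(h)\Phi-\Phi\|\ge\varepsilon$. By transport, for all $b$, all $g\in\Gamma$ and all $\Phi\in I_b^\perp$,
$$\sup\{\|\tau_b^0(h)\Phi-\Phi\|: h\in S_b,\ ghg^{-1}\in K\}\ge\varepsilon\|\Phi\|. \tag{6.2}$$

Fix $f\in C_c(\Gamma)^+$ with left Haar integral $1$, and put $C=\operatorname{supp}f\cup(K\cap\Gamma)\operatorname{supp}f$. Realise $U=\operatorname{Ind}_{S_b}^\Gamma\tau_b^0$ by left translation on functions satisfying
$$\xi(gh)=\chi(h)\tau_b^0(h)^{-1}\xi(g),\qquad \chi=(\Delta_{S_b}/\Delta_\Gamma)^{1/2}.$$
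Take $\xi$ continuous and compactly supported modulo $S_b$, and put $\eta=\int f(t)U(t)\xi\,dt$. For $k\in K\cap\Gamma$,
$$\eta(k^{-1}g)-\eta(g)=\int_C\big(f(k^{-1}t)-f(t)\big)\big(\xi(t^{-1}g)-\xi(g)\big)\,dt .$$
If $k=ghg^{-1}$ with $h\in S_b$, then $\eta(k^{-1}g)=\chi(h)^{-1}\tau_b^0(h)\eta(g)$.

For any unitary $u$ and any $c>0$ we have $\|u\Phi-\Phi\|\le2\|cu\Phi-\Phi\|$, because $|c-1|\,\|\Phi\|\le\|cu\Phi-\Phi\|$. So (6.2) and the Cauchy–Schwarz inequality give
$$\varepsilon^2\|\eta(g)\|^2\le16\|f\|_2^2\int_C\|\xi(t^{-1}g)-\xi(g)\|^2\,dt .$$
Integrating in $g$ against a Bruhat function for $S_b$ yields
$$\varepsilon^2\Big\|\int f(t)U(t)\xi\,dt\Big\|^2\le16\|f\|_2^2\int_C\|U(t)\xi-\xi\|^2\,dt .$$
The constants do not depend on $b$. By density and summation, the inequality holds for all vectors of $\rho^0$. It excludes almost invariant unit vectors, so $m(1,\rho^0)=0$.

By (6.1), $m(\sigma,\rho)=D$. ∎

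## 7. Proof of Theorem C

### Counting branches

If $\sigma$ and all the $\sigma_n$ are trivial, then each $\sigma_b$ is the trivial one-dimensional representation. Theorems A and B give
$$M_L(\ell^z,\{\ell^{x_n}\})=\min_\omega|B_\omega|,\qquad M_U(\ell^z,\{\ell^{x_n}\})=\max_\omega|B_\omega|.$$

Let $A_j$ be the set of $n$ for which $[x_n]\cap W_j$ contains points $u^1,\dots,u^k$ with $u^a\notin K_j\cdot u^{a'}$ whenever $a\ne a'$. These sets decrease. Diagonal selection gives three facts:

* $|B_\omega|\ge k$ exactly when every $A_j$ belongs to $\omega$.
* $(x_n)$ converges $k$-times exactly when every $A_j$ is cofinite.
* Some subsequence converges $k$-times exactly when every $A_j$ is infinite.

This proves (1)⇔(2) and the assertion about $M_U$.

We record one further observation, which needs no hypothesis on the isotropy. Suppose that $y^1,\dots,y^l$ represent all the branches, where $l=0$ is allowed. Then there is $j$ such that
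$$[x_n]\cap W_j\subset\bigcup_{i=1}^lK_j\cdot y_n^i\quad\text{for most }n. \tag{7.1}$$
Otherwise (D) would produce another branch.

### Measure estimates

Assume $N=\Gamma$. Write $\mu_n=\mu_{[x_n]}$ and $\mu=\mu_{[z]}$. Let $O$ be the set $[z]$ with the locally compact topology of $\Gamma\backslash G^z$. The inclusion $O\to G^{(0)}$ is continuous. Since $\Gamma$ acts properly on $G^z$, the map $f\mapsto f^\flat(z,\cdot)$ takes $C_c(G)^+$ onto $C_c(O)^+$. So $\mu$ is a Radon measure on $O$ with full support.

Let $y$ be an approach, and let $\gamma_n\in G^{y_n}$ converge to $\gamma$. Since $S_y=\Gamma$, the groups $G(s(\gamma_n))=\gamma_n^{-1}G(y_n)\gamma_n$ converge to $G(s(\gamma))$. By (U),
$$f^\flat(y_n,s(\gamma_n))\to f^\flat(z,s(\gamma))\qquad(f\in C_c(G)^+). \tag{7.2}$$

**(a)** *For every open $V$, we have $\lim_\omega\mu_n(V)\ge|B_\omega|\,\mu(V)$.*

Take $f\in C_c(G)^+$ supported in $s^{-1}(V)$, with $f^\flat(z,\cdot)<1$. The supremum of $\int f\,d\lambda^z$ over such $f$ is $\mu(V)$. By (7.2) and compactness of $\operatorname{supp}f$, we have $f^\flat(y_n,\cdot)\le1_V$ for most $n$.

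If $y^1,\dots,y^l$ are inequivalent approaches, the functions $f^\flat(y_n^i,\cdot)$ have disjoint supports for most $n$. So Lemma 3.2 gives
$$\mu_n(V)\ge\sum_i\int f\,d\lambda^{y_n^i}\to l\int f\,d\lambda^z,$$
which proves (a).

**(b)** *If $B_\omega$ is finite, then for every sufficiently small compact neighbourhood $W$ of $z$, the limit $\lim_\omega\mu_n(W)$ is finite and at most $|B_\omega|\,\mu(W)$.*

Take $j$ as in (7.1), and let $W\subset W_j$. The set $E=W\cap K_j\cdot z$ is compact in $O$. Choose $f\in C_c(G)^+$ with $f^\flat(z,\cdot)>1$ on $E$. The infimum of $\int f\,d\lambda^z$ over such $f$ is $\mu(E)<\infty$.

By (7.2) and compactness, $f^\flat(y_n^i,\cdot)\ge1$ on $W\cap K_j\cdot y_n^i$ for most $n$. Hence $\mu_n(W)\le\sum_i\int f\,d\lambda^{y_n^i}$. It follows that $\lim_\omega\mu_n(W)\le|B_\omega|\,\mu(E)$, which proves (b).

### The remaining equivalences

Condition (1) says that $|B_\omega|\ge k$ for all $\omega$. So (a) gives (1)⇒(3), and (b) gives (5)⇒(1). The implication (3)⇒(4) is trivial.

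If $\mu$ is finite on a neighbourhood of $z$, then (4)⇒(5). Indeed, fix a metric on $G^{(0)}$ and use the closures of small balls $V$ about $z$ with $\mu(\overline V)=\mu(V)$. All but countably many small radii qualify, and $0<\mu(V)<\infty$.

Suppose that (4) holds and (1) fails. Then some $B_\omega$ is finite, so (b) and (4) show that $\mu$ is finite near $z$. Hence (5) holds, and so does (1), a contradiction. Thus (4)⇒(1).

Finally, if $[z]$ is locally closed, then $O\to[z]$ is a homeomorphism [HH, Lemma 5.1]. So $\mu$ is finite near $z$, and (4)⇒(5). ∎

## 8. Proofs of the corollaries

**Proof of Corollary D.** Hypothesis (H) holds for every sequence. The spectra of $C^*(G)$ and $C^*(\mathcal S)$ are second countable, so closures can be computed with sequences.

Suppose that $\pi_n\to\pi$, with $(G(x_n),\sigma_n)\in\Omega$. Then $M_L(\pi,\{\pi_n\})\ge1$. By Theorem A and Lemma 2.1(c), $\rho^\omega$ weakly contains $\sigma$.

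By Lemma 4.1 and invariance of $\Omega$, each $\sigma_b$ is weakly contained in $\Omega$ as a representation of $C^*(\mathcal S)$. So every irreducible $\tau$ weakly contained in $\sigma_b$ satisfies $(S_b,\tau)\in\overline\Omega$. These $\tau$ together weakly contain $\sigma_b$. Since induction preserves weak containment, the stated condition follows.

Conversely, let $(S,\tau)\in\overline\Omega$ with $S\subset\Gamma$, and choose $(G(x_n),\sigma_n)\in\Omega$ converging to it. Then $y=(x_n)$ is an approach with $S_y=S$. Lemma 2.1(a) for $C^*(\mathcal S)$, together with Lemma 4.1, gives $\tau\subset\sigma_y$. By Lemma 4.2, $\operatorname{Ind}_S^G\tau\subset\pi_\omega$. Hence $\operatorname{Ind}_S^G\tau$ is weakly contained in $\operatorname{Ind}\Omega$. Now induce the assumed weak containment from $\Gamma$ to $G$, and use induction in stages. ∎

**Proof of Corollary E.** We use three published facts about the upper multiplicity $M_U(\pi)$, which dominates every relative multiplicity of $\pi$.

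* A $C^*$-algebra has bounded trace exactly when $M_U(\pi)<\infty$ for all irreducible $\pi$ [ASS, Theorem 2.6].
* It is a Fell algebra exactly when $M_U(\pi)=1$ for all irreducible $\pi$ [A, Theorem 4.6].
* In the separable case, $M_U(\pi)=M_L(\pi,\{\pi_n\})$ for some sequence of irreducible representations [AK, Lemma 1.2].

Theorem C gives $M_U(\ell^z)\ge k(z)$. This proves that both conditions are necessary.

Conversely, suppose that $k(z)<\infty$ for all $z$. The constant sequence $x_n=z$ has finitely many branches, so (7.1) shows that $[z]\cap W_j$ is compact for some $j$. Hence all orbits are locally closed. Every irreducible representation of $C^*(G)$ is therefore induced from an irreducible representation of an isotropy group [W, Chapter 5], which here is a character.

For characters, each summand in Theorem B is at most $1$. Also $|B_\omega|\le k(z)$ for every sequence, by §7. So $M_U(\operatorname{Ind}_{G(z)}^G\sigma)\le k(z)$ for every character $\sigma$ of $G(z)$. This proves sufficiency. ∎

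## 9. The hypotheses cannot be omitted

**Theorems B and C can fail for every non-amenable $\Gamma$.** Let $\Gamma$ act by translation on its one-point compactification, and take $z=\infty$ and $x_n=e$. This sequence converges $k$-times to $z$ for every $k$. But $\ell^e$ restricts to the regular representation of $\Gamma$, and $\ell^z$ restricts to the trivial representation. So $M_L(\ell^z,\{\ell^{x_n}\})=0$.

**The inequalities in Theorem A can be strict.** Let $\Gamma$ be the free group on two generators. Let $\Gamma_n$ be decreasing finite-index normal subgroups with trivial intersection. Let $\Gamma$ act on the one-point compactification of $\bigsqcup_n\Gamma/\Gamma_n$. Take $z=\infty$, $x_n\in\Gamma/\Gamma_n$, and trivial representations. The constant unit vectors in $\ell^2(\Gamma/\Gamma_n)$ show that $M_L\ge1$. But every $S_b$ is trivial, so $\rho^\omega$ is a multiple of the regular representation and $m(1,\rho^\omega)=0$.

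**Theorem B needs $\dim\sigma<\infty$.** Let $\Gamma=\mathbb R\rtimes\mathbb R_{>0}$ act on $[0,\infty)$ by $(t,a)x=ax$. Take $z=0$, $x_n=1/n$ and $\sigma_n(t)=e^{it}$. Let $\sigma$ be the irreducible representation of $\Gamma$ induced from this character of $\mathbb R$. The approach $(x_n)$ shows that $\sigma\subset\rho^\omega$. However, every $S_b$ equals $\mathbb R$, every $\sigma_b$ has dimension at most one, and $\sigma|_{\mathbb R}$ has no eigenvectors. So the sum in Theorem B is zero.

**The measure conditions need more than (H).** Let $\mathbb Z/2$ act on $\mathbb R$ by reflection, and use counting measures. Take $z=0$ and $x_n=1/n$. Condition (3) holds with $k=2$, but there is only one branch.
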